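\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OA}{\mathrm{OA}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\li}{li}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Large Sets of Mutually Orthogonal Latin Squares\\ with Prescribed Parity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A set of $k-2$ mutually orthogonal Latin squares of order $n$ is
equivalent to an orthogonal array $\OA(k,n)$. Franceti\'c, Herke and
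Wanless showed that the information content $\B(k,n)$ of the parity of
such an array is at most $\binom k2-1$ bits. They conjectured that
equality holds when $k$ is fixed and $n$ is large, and proved this for
$k\le5$.

We show that equality holds even when $k$ grows as a power of $n$. For
infinitely many odd $n$ and infinitely many even $n$, we prove that
$\B(k,n)=\binom k2-1$ for all $k\le n^{3/4}+1$. In particular, for each
$k$ the bound is attained at some order $n\le(1+o(1))k^{4/3}$. The
arrays are obtained by twisting the net of an orthogonal spread. Using a
different construction, we prove that equality holds for every
sufficiently large $n$ and all $k\le n^{1/14.3}$.
\end{abstract}

\section{Introduction}\label{s:intro}

Our purpose is to build large sets of mutually orthogonal Latin squares
(MOLS) whose parity has been chosen in advance. It is convenient to work
with orthogonal arrays. An $\OA(k,n)$ is an array with $n^2$ rows and
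$k$ columns, in which column $i$ takes its entries from an $n$-set
$\Lambda_i$, and any two columns $i,j$ contain each element of
$\Lambda_i\times\Lambda_j$ in exactly one row. We call $n$ the
\emph{order}, and we always assume that $k\ge3$. Such an array is
equivalent to $k-2$ MOLS of order $n$. If $n\ge2$ then $k\le n+1$, and
the extreme case corresponds to a projective plane.

A single Latin square has a row parity, a column parity and a symbol
parity, whose sum is $\binom n2$ modulo $2$. Cavenagh and Wanless
\cite{CW16} showed that the four possibilities are asymptotically equally
common; see \cite{KPS25} for finer results on random Latin squares. Bors
and Wang \cite{BW22} studied the parities of orthogonal pairs that come
from complete mappings. A parity for orthogonal arrays of even order was
introduced by Glynn and Byatt \cite{GB12}. Franceti\'c, Herke and Wanless
\cite{FHW18} developed the theory for all orders, and defined the
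\emph{$\tau$-parity} of an $\OA(k,n)$. It records the three parities of
the Latin square given by each triple of columns.

Let $\B(k,n)$ be the logarithm to base $2$ of the number of
$\tau$-parities that occur among all $\OA(k,n)$. The main theorem of
\cite{FHW18} says that $\B(k,n)\le\binom k2-1$, because exactly
$2^{\binom k2-1}$ vectors satisfy certain linear relations that hold in
every orthogonal array. These vectors are the \emph{plausible}
$\tau$-parities. We say that the pair $(k,n)$ is \emph{full} if all of
them occur, that is, if
\[
\B(k,n)=\binom k2-1.
\]
It was shown in \cite{FHW18} that $(k,n)$ is full when $k\le5$ and $n$ is
large, and that $(n+1,n)$ is never full. Conjecture~4.9 of that paper
asserts that $(k,n)$ is full for each fixed $k$ and all large $n$. The
authors also asked whether there are further restrictions on parity when
$k$ is comparable to $n$. We study how fast $k$ can grow with $n$ before
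any such restriction appears.

In \S\ref{s:compare} we recall the facts about parity that we need. Our
main construction is in \S\ref{s:quadrics}. There we show that
\[
\B(k,n)=\binom k2-1\qquad\text{for all }k\le n^{3/4}+1,
\]
when $n=q^4$ and $q$ belongs to a class of prime powers that includes
every prime not of the form $2^a3^b+1$, as well as infinitely many powers
of $2$ (Theorem~\ref{t:main}). It follows that for each $k$ there is a
full pair $(k,n)$ with $n\le(1+o(1))k^{4/3}$. The usual way to vary the
parity of an orthogonal array is to replace a subarray, but an $\OA(k,n)$
with $k>\sqrt n+1$ has no proper subarray of order greater than $1$.
Instead we alter each column separately, using a quadratic form to keep
the columns orthogonal.

In \S\ref{s:all} we turn to general orders. We show that $(k,qw)$ is full
whenever $q>k$ is an odd prime power and an $\OA(k,w)$ exists with
$w\ge2$ (Theorem~\ref{t:product}). We then prove that $(k,n)$ is full for
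every sufficiently large $n$ and all $k\le n^{1/14.3}$
(Theorem~\ref{t:all}). This gives the conjecture of \cite{FHW18} with a
polynomial threshold. For comparison, the mere existence of an $\OA(k,n)$
for all large $n$ and $k\le n^{\alpha}$ was proved with $\alpha=1/17$ by
Wilson \cite{Wil74}, with $\alpha=1/14.8$ by Beth \cite{Bet83}, and with
$\alpha=1/14.3$ by Lu \cite{Lu85}.

We do not decide whether the exponent $3/4$ can be raised to $1$. In
\S\ref{s:conclusion} we explain what our construction would need in order
to achieve that.

\section{Comparing parities}\label{s:compare}

We write $[a,b]$ for the set of integers from $a$ to $b$, and
$\pi(\gamma)\in\Z_2$ for the parity of a permutation $\gamma$. Rather than
the $\tau$-parity, we use the following equivalent data from
\cite{FHW18,GB12}.

\begin{definition}[$\sigma$-vector]
Let $A=(a_{vi})$ be an $\OA(k,n)$. Fix an identification of each
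$\Lambda_i$ with $[1,n]$, and of the set of row indices with $[1,n]^2$.
Then $\sigma_{ij}\colon v\mapsto(a_{vi},a_{vj})$ is a permutation of
$[1,n]^2$ whenever $i\ne j$. The \emph{$\sigma$-vector} of $A$ is
\[
\sigma(A)=\big(\pi(\sigma_{ij})\big)_{1\le i<j\le k}\in\Z_2^{\binom k2}.
\]
\end{definition}

By \cite[\S2.3]{FHW18}, two arrays $\OA(k,n)$ have the same $\tau$-parity
if and only if their $\sigma$-vectors are equal or differ in every
coordinate. Swapping two rows changes every coordinate of the
$\sigma$-vector. This gives the first part of the next lemma, and the
second part follows by deleting columns.

\begin{lemma}\label{l:full}
The pair $(k,n)$ is full if and only if every vector in
$\Z_2^{\binom k2}$ is the $\sigma$-vector of some $\OA(k,n)$. If $(k,n)$
is full and $3\le k'\le k$, then $(k',n)$ is full.
\end{lemma}

We will only need differences of $\sigma$-vectors. Suppose that
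$A=(a_{vi})$ and $A'=(a'_{vi})$ have the same row indices and the same
sets $\Lambda_i$, and use the same identifications for both. Then
\begin{equation}\label{e:diff}
\sigma(A')_{ij}-\sigma(A)_{ij}=\pi(\theta_{ij}),\qquad\text{where }
\theta_{ij}\colon(a_{vi},a_{vj})\mapsto(a'_{vi},a'_{vj}).
\end{equation}
Here $\theta_{ij}$ is a permutation of $\Lambda_i\times\Lambda_j$, so the
difference does not depend on the identifications.

For a nonzero element $x$ of a finite field of odd order, let
$\chi(x)\in\Z_2$ be $0$ if $x$ is a square and $1$ otherwise. The
following fact goes back to Zolotarev and Frobenius.

\begin{lemma}\label{l:zol}
If $q$ is odd and $T\in\mathrm{GL}_2(\F_q)$, then $T$ has parity
$\chi(\det T)$ as a permutation of $\F_q^2$.
\end{lemma}

\begin{proof}
Both quantities are homomorphisms to $\Z_2$. The group is generated by
the transvections and $\mathrm{diag}(g,1)$, where $g$ is a primitive
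element. Transvections have odd order, so both homomorphisms vanish on
them. The nontrivial cycles of $\mathrm{diag}(g,1)$ are $q$ cycles of
even length $q-1$, so its parity is $1=\chi(g)$.
\end{proof}

\section{Orthogonal arrays from quadrics}\label{s:quadrics}

Let $q$ be a prime power and let $m\ge2$. We equip
$V=\F_q^m\times\F_q^m$ with the quadratic form $Q(x,y)=x\cdot y$. The
associated bilinear form $\langle v,v'\rangle=Q(v+v')-Q(v)-Q(v')$ is
nondegenerate. A \emph{partial spread} of $Q$ is a set of $m$-dimensional
subspaces of $V$ on which $Q$ vanishes, any two of which meet only in
$0$. Since $Q$ vanishes at $(q^m-1)(q^{m-1}+1)$ nonzero vectors, a partial
spread has at most $q^{m-1}+1$ members. If it has exactly that many then
it is a \emph{spread} of $Q$, also called an orthogonal spread.

We use the following known result. It is due to Dillon and Dye (see
\cite{Dye77}) for even $q$, to Kantor \cite{Kan82} for
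$q\not\equiv1\pmod3$, and to Conway, Kleidman and Wilson \cite{CKW88} for
prime $q$. It is often stated for ovoids of the quadric $Q^+(7,q)$, which
correspond to spreads under triality; see \cite{BDGT25} for a summary.

\begin{theorem}\label{t:spreads}
Let $m=4$. If $q$ is even, or prime, or not congruent to $1$ modulo $3$,
then $Q$ has a spread. It has $q^3+1$ members.
\end{theorem}

\subsection{Twisting the columns}

Let $W_1,\dots,W_k$ be a partial spread of $Q$. Put $\Lambda_i=V/W_i$, and
write $f_i(v)=v+W_i$ for $v\in V$. If $i\ne j$ then $V=W_i\oplus W_j$, so
$v\mapsto(f_i(v),f_j(v))$ is a bijection from $V$ to
$\Lambda_i\times\Lambda_j$. Thus the array $A_0=(f_i(v))$, with rows
indexed by $V$, is an $\OA(k,q^m)$. The key property of $A_0$ is that any
two entries of row $v$ determine $Q(v)$ bilinearly.

\begin{lemma}\label{l:pairing}
For $i\ne j$ there is a nondegenerate bilinear map
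$\beta_{ij}\colon\Lambda_i\times\Lambda_j\to\F_q$ such that
$Q(v)=\beta_{ij}(f_i(v),f_j(v))$ for all $v\in V$.
\end{lemma}

\begin{proof}
The restrictions $f_i\colon W_j\to\Lambda_i$ and
$f_j\colon W_i\to\Lambda_j$ are linear isomorphisms. Define
$\beta_{ij}(f_i(w),f_j(w'))=\langle w,w'\rangle$ for $w\in W_j$ and
$w'\in W_i$. If $v=w+w'$ then $f_i(v)=f_i(w)$, $f_j(v)=f_j(w')$ and
$Q(v)=\langle w,w'\rangle$, as required. Every vector of $W_j$ is
orthogonal to $W_j$, so if it is also orthogonal to $W_i$ then it is
zero. Hence $\beta_{ij}$ is nondegenerate.
\end{proof}

For the rest of this section, $r\ge5$ is a prime that divides $q-1$, and
$d=(q-1)/r$. Let $C$ be the subgroup of order $r$ in $\F_q^*$, and let
$\omega$ generate $C$. Fix a set $R$ of representatives for the $d$ cosets
of $C$, and define $\ind\colon\F_q^*\to\F_r$ by $\ind(\omega^hx)=h$ for
$x\in R$. There are $(r-1)/2\ge2$ nonsquares in $\F_r$, so we can fix
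$\lambda\in\F_r$ such that
\begin{equation}\label{e:lambda}
1+2\lambda\text{ is a nonsquare in }\F_r\qquad\text{and}\qquad
1+\lambda\ne0.
\end{equation}
Put $\delta=\chi(1+\lambda)$.

The group $C$ acts on $\Lambda_i\setminus\{0\}$ by scalar multiplication,
and all of its orbits have size $r$. Let $\Omega_i$ be the set of pairs
$(Ca,D)$, where $Ca$ is one of these orbits and $D$ is a coset of $C$ in
$\F_q^*$. Note that if $Q(v)\ne0$ then $v\notin W_i$, and hence
$(Cf_i(v),CQ(v))\in\Omega_i$.

\begin{definition}[Twisted array]
Let $e=(e_1,\dots,e_k)$, where each $e_i\colon\Omega_i\to\{0,1\}$ is an
arbitrary function. We define $A_e$ to be the array whose entry in row
$v\in V$ and column $i$ is $f_i(v)$ if $Q(v)=0$, and otherwise is
\[
\omega^{\lambda\eps\ind Q(v)}f_i(v),\qquad\text{where }
\eps=e_i\big(Cf_i(v),CQ(v)\big).
\]
\end{definition}

Letting the value of a form decide how a linear structure is altered is
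an idea familiar from the translation planes of Andr\'e \cite{And54}.

For $i<j$, let $M_{ij}$ be the matrix over $\Z_2$ with rows indexed by
$\Omega_i$ and columns indexed by $\Omega_j$, whose entry in row $(Ca,D)$
and column $(Cb,D')$ is $1$ if and only if $D=D'$ and
$\beta_{ij}(a,b)\in D$.

\begin{lemma}\label{l:twist}
For every $e$, the array $A_e$ is an $\OA(k,q^m)$. Moreover, let
$u_i\in\Z_2^{\Omega_i}$ be the column vector obtained by adding $\delta$
to every value of $e_i$. There are constants $c_{ij}\in\Z_2$, independent
of $e$, such that
\[
\sigma(A_e)_{ij}=c_{ij}+u_i^{T}M_{ij}u_j\qquad\text{for all }i<j.
\]
\end{lemma}

\begin{proof}
Fix $i<j$. Let $\theta$ be the map from $\Lambda_i\times\Lambda_j$ to
itself that takes the entries in columns $i,j$ of each row of $A_0$ to
the corresponding entries of $A_e$. By Lemma~\ref{l:pairing}, $\theta$
fixes every pair $(a,b)$ with $\beta_{ij}(a,b)=0$. The remaining pairs are
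partitioned into sets of the form $Ca\times Cb$, which we call cells.

Consider one cell, and choose its representatives so that
$\beta_{ij}(a,b)\in R$. Put $D=C\beta_{ij}(a,b)$, $\eps=e_i(Ca,D)$ and
$\eps'=e_j(Cb,D)$. We identify the cell with $\F_r^2$ by letting $(x,y)$
stand for $(\omega^xa,\omega^yb)$. If this pair occurs in row $v$ of $A_0$
then $Q(v)=\omega^{x+y}\beta_{ij}(a,b)$, so $CQ(v)=D$ and
$\ind Q(v)=x+y$. Therefore $\theta$ maps the cell to itself by the linear
map
\[
(x,y)\mapsto\big(x+\lambda\eps(x+y),\ y+\lambda\eps'(x+y)\big).
\]
The determinant is $1+\lambda\eps+\lambda\eps'$, which is $1$, $1+\lambda$
or $1+2\lambda$. It is nonzero by \eqref{e:lambda}. Hence $\theta$ is a
permutation. As this holds for all $i<j$, the array $A_e$ is an
$\OA(k,q^m)$.

By Lemma~\ref{l:zol}, the parity of $\theta$ on the cell is $0$, $\delta$
or $1$ according as neither, one or both of $\eps,\eps'$ equal $1$. In all
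three cases, working in $\Z_2$, this parity is
\[
\delta+(\eps+\delta)(\eps'+\delta)=\delta+u_i(Ca,D)\,u_j(Cb,D).
\]
The cells correspond bijectively to the nonzero entries of $M_{ij}$. The
formula follows by summing over the cells and applying \eqref{e:diff}.
\end{proof}

\subsection{Solving for the parity}

Lemma~\ref{l:twist} reduces our problem to a system of bilinear equations.
Such a system is always soluble if its matrices have large enough rank.

\begin{lemma}\label{l:solve}
For $1\le i<j\le k$, let $M_{ij}$ be any $\Omega_i\times\Omega_j$ matrix
over $\Z_2$ of rank at least $2k-2$, and let $b_{ij}\in\Z_2$. Then there
are vectors $u_i\in\Z_2^{\Omega_i}$ such that $u_i^TM_{ij}u_j=b_{ij}$ for
all $i<j$.
\end{lemma}

\begin{proof}
We choose $u_1,\dots,u_k$ in turn. Once $u_t$ has been chosen, we require
that
\begin{itemize}
\item[(i)] $u_i^TM_{ij}u_j=b_{ij}$ whenever $i<j\le t$, and
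\item[(ii)] for each $j>t$, the vectors $u_1^TM_{1j},\dots,u_t^TM_{tj}$
are linearly independent.
\end{itemize}
Both conditions are vacuous for $t=0$. Suppose that they hold for $t-1$,
and choose $u_t$ uniformly at random. Condition (i) imposes $t-1$ linear
equations on $u_t$. These are independent by the previous instance of
(ii), so (i) holds with probability $2^{1-t}$.

For $j>t$, the vector $u_t^TM_{tj}$ is uniformly distributed on a space of
dimension at least $2k-2$. It lies in the span of the $t-1$ earlier
vectors with probability at most $2^{t-1}/2^{2k-2}$. So (ii) fails with
probability at most
\[
(k-t)\,2^{t+1-2k}=\frac{k-t}{4^{k-t}}\,2^{1-t}<2^{1-t}.
\]
Hence some choice of $u_t$ satisfies both conditions.
\end{proof}

It remains to find the rank of the matrices in Lemma~\ref{l:twist}. Let
$M$ be the $(0,1)$-matrix whose rows and columns are indexed by the orbits
of $C$ on $\F_q^m\setminus\{0\}$, with a $1$ in position $(Ca,Cb)$ if and
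only if $a\cdot b\in C$. Let $\rho$ be the rank of $M$ over $\Z_2$. The
matrix $M_{ij}$ is block diagonal, with one block for each coset $Cx$.
Suitable bases of $\Lambda_i$ and $\Lambda_j$ turn $x^{-1}\beta_{ij}$ into
the dot product, so each block is a copy of $M$. Thus
\begin{equation}\label{e:rank}
\operatorname{rank}M_{ij}=d\rho.
\end{equation}

\begin{lemma}\label{l:odd}
If $q$ is odd then $\rho=(q^m-1)/r$, and hence $d\rho\ge4(q^{m-1}+1)$.
\end{lemma}

\begin{proof}
Over the integers, the entry of $MM^T$ in position $(Ca,Ca')$ is $1/r$
times the number of $b\in\F_q^m$ for which $a\cdot b$ and $a'\cdot b$ both
lie in $C$. This entry is $q^{m-1}$ if $Ca=Ca'$. It is $0$ if $Ca\ne Ca'$
but $a,a'$ are linearly dependent, and it is $rq^{m-2}$ if $a,a'$ are
linearly independent. Since $q$ and $r$ are odd,
\[
MM^T\equiv I+J+E\pmod2,
\]
where $J$ is the all-ones matrix, and $E$ is block diagonal with one
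$d\times d$ all-ones block for each $1$-dimensional subspace. Now $d$ is
even, and it divides the order of $M$. Therefore $J^2$, $JE$, $EJ$ and
$E^2$ all vanish modulo $2$, and $(MM^T)^2\equiv I\pmod2$. So $M$ is
invertible over $\Z_2$. Finally,
$d\rho=d^2(q^m-1)/(q-1)\ge4(q^{m-1}+1)$.
\end{proof}

For even $q$ the rank is smaller, but when $m=4$ it can still be large
enough. Let $\operatorname{wt}(h)$ denote the number of ones in the binary
expansion of $h$.

\begin{lemma}\label{l:even}
If $q$ is even then $\rho=\sum_{j=1}^dm^{\operatorname{wt}(rj)}$. In
particular, if $m=4$, $r=5$ and $q=16^f$ with $f\ge6$, then
$d\rho\ge2q^3$.
\end{lemma}

\begin{proof}
We may calculate the rank over $\F_q$. Since $d$ is odd, the function
$x\mapsto\sum_{j=1}^dx^{rj}$ on $\F_q$ is the indicator function of $C$.
If $h=\sum_{l\in L}2^l$ then
\[
(a\cdot b)^h=\prod_{l\in L}\Big(\sum_{c=1}^ma_c^{2^l}b_c^{2^l}\Big).
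\]
This is a sum of $m^{\operatorname{wt}(h)}$ distinct terms $a^\mu b^\mu$,
where $a^\mu=a_1^{\mu_1}\cdots a_m^{\mu_m}$ and $\mu_1+\dots+\mu_m=h$. Let
$\mathcal E$ be the set of all exponent vectors $\mu$ that arise for
$h\in\{r,2r,\dots,dr\}$. Each function $a\mapsto a^\mu$ with
$\mu\in\mathcal E$ vanishes at $0$ and is constant on the orbits of $C$.
So $M=NN^T$, where $N$ has entry $a^\mu$ in row $Ca$ and column $\mu$.
Monomials in which every exponent is at most $q-1$ are linearly
independent as functions on $\F_q^m$. Thus $N$ has independent columns,
and $\rho=|\mathcal E|=\sum_{j=1}^dm^{\operatorname{wt}(rj)}$.

For the second claim, write $h<16^f$ with $f$ digits in base $16$. The
digits $15,11,7,13,14$ cover all residues modulo $5$, and each has at least
three ones in binary. So for any choice of the first $f-1$ digits, one of
these five last digits makes $h$ a positive multiple of $5$. The sum of
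$4^{\operatorname{wt}(x)}$ over all $16$ digits $x$ is $5^4=625$, so
$\rho\ge64\cdot625^{f-1}$. Since $d\ge q/6$ and $(625/256)^6>200$, we get
\[
\frac{d\rho}{q^3}\ge\frac{64}{6\cdot625}\Big(\frac{625}{256}\Big)^f>2.
\qedhere
\]
\end{proof}

\subsection{Arrays with many columns}

By Lemmas~\ref{l:full}, \ref{l:twist} and~\ref{l:solve}, together with
\eqref{e:rank}, the pair $(k,q^m)$ is full whenever $Q$ has a partial spread
with $k$ members and $d\rho\ge2k-2$. For odd $q$ this inequality is
automatic, by Lemma~\ref{l:odd} and the bound $k\le q^{m-1}+1$. We have
proved the following.

\begin{theorem}\label{t:partial}
Let $q$ be an odd prime power such that $q-1$ has a prime factor greater
than $3$. If the form $Q$ on $\F_q^{2m}$ has a partial spread with $k\ge3$
members, then $\B(k,q^m)=\binom k2-1$.
\end{theorem}

We can now give our main result.

\begin{theorem}\label{t:main}
Let $n=q^4$, where $q$ is a prime power that satisfies one of the
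following conditions:
\begin{itemize}
\item[(i)] $q$ is odd, $q-1$ has a prime factor greater than $3$, and $q$
is prime or $q\not\equiv1\pmod3$;
\item[(ii)] $q=16^f$ for some $f\ge6$.
\end{itemize}
Then $\B(k,n)=\binom k2-1$ for all $k$ with $3\le k\le n^{3/4}+1$.
\end{theorem}

\begin{proof}
Take $m=4$. Since $k\le q^3+1$, Theorem~\ref{t:spreads} provides a partial
spread with $k$ members. In case (i) we apply Theorem~\ref{t:partial}. In
case (ii) we take $r=5$, and Lemma~\ref{l:even} gives
$d\rho\ge2q^3\ge2k-2$.
\end{proof}

For example, $q=11$ shows that every plausible $\tau$-parity is achieved
by some list of $1330$ MOLS of order $14641$.

\begin{corollary}\label{c:least}
As $k\to\infty$, the least $n$ for which $\B(k,n)=\binom k2-1$ is at most
$(1+o(1))k^{4/3}$.
\end{corollary}

\begin{proof}
Let $q$ be the least prime with $q\equiv1\pmod5$ and $q\ge k^{1/3}$. By
the prime number theorem for arithmetic progressions,
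$q=(1+o(1))k^{1/3}$. Now apply Theorem~\ref{t:main}(i).
\end{proof}

\section{Orthogonal arrays of every large order}\label{s:all}

A \emph{subarray} of order $h$ in an $\OA(k,n)$ is a set of $h^2$ rows
that form an $\OA(k,h)$ on some $h$-subsets of
$\Lambda_1,\dots,\Lambda_k$. Subarrays are \emph{disjoint} if they have no
row in common. We count a single row as an $\OA(k,1)$.

The direct product of an $\OA(k,h)$ and an $\OA(k,w)$ is an $\OA(k,hw)$
that is a union of $w^2$ disjoint subarrays of order $h$. Taking products
of arrays defined over finite fields gives MacNeish's theorem
\cite{Mac22}: an $\OA(k,n)$ exists if $n$ is a product of prime powers
that are each at least $k-1$.

\subsection{Replacing subarrays}

Suppose that we replace a subarray $S$ of $A$ by another orthogonal array
$S'$ on the same symbols, and call the result $A'$. Each permutation
$\theta_{ij}$ in \eqref{e:diff} fixes the pairs that do not occur in $S$,
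so
\begin{equation}\label{e:replace}
\sigma(A')-\sigma(A)=\sigma(S')-\sigma(S).
\end{equation}
A single subarray was replaced in this way in \cite[Thm~4.7]{FHW18}, and
quadratic residues were used to control parity in \cite[Thm~4.4]{FHW18}.
We combine these ideas, and use many subarrays at once. It is then enough
for the differences in \eqref{e:replace} to span $\Z_2^{\binom k2}$.

\begin{lemma}\label{l:sub}
Let $q>k$ be an odd prime power. If some $\OA(k,n)$ has $\binom k2$
pairwise disjoint subarrays of order $q$, then $(k,n)$ is full.
\end{lemma}

\begin{proof}
Any $k$ pairwise independent linear forms $\phi_1,\dots,\phi_k$ in two
variables $X,Y$ over $\F_q$ define an $\OA(k,q)$ with rows indexed by
$\F_q^2$. By Lemma~\ref{l:zol}, its $\sigma$-vector has coordinates
$\chi(\det(\phi_i,\phi_j))$.

Fix $i<j$ and a nonsquare $g\in\F_q$. For the $k-2\le q-3$ columns other
than $i$ and $j$, fix distinct forms $X+sY$ with $s\notin\{0,1,g\}$. Now
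consider the four arrays given by
\[
\phi_i\in\{X,\ Y\}\qquad\text{and}\qquad\phi_j\in\{X+Y,\ X+gY\},
\]
and add their $\sigma$-vectors. In coordinate $ij$ the sum is
$\chi(1)+\chi(g)+2\chi(-1)=1$. Every other coordinate is independent of
$\phi_i$ or of $\phi_j$, so its sum is $0$. Thus every unit vector is a
sum of two differences of $\sigma$-vectors of arrays $\OA(k,q)$.

It follows that there are pairs $S_l,S'_l$ of such arrays, for
$l\in[1,\binom k2]$, for which the vectors $\sigma(S'_l)-\sigma(S_l)$ form
a basis of $\Z_2^{\binom k2}$. In the given $\OA(k,n)$, identify the rows
and symbols of the $l$-th subarray with those of $S_l$, and fill it with
either $S_l$ or $S'_l$. By \eqref{e:replace}, the $2^{\binom k2}$
resulting arrays have distinct $\sigma$-vectors. Now apply
Lemma~\ref{l:full}.
\end{proof}

\begin{theorem}\label{t:product}
Let $q>k$ be an odd prime power, and suppose that an $\OA(k,w)$ exists,
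where $w\ge2$. Then $\B(k,qw)=\binom k2-1$.
\end{theorem}

\begin{proof}
The direct product of an $\OA(k,q)$ and an $\OA(k,w)$ has
$w^2\ge(k-1)^2\ge\binom k2$ disjoint subarrays of order $q$, so
Lemma~\ref{l:sub} applies.
\end{proof}

To reach other orders we use a construction of Wilson \cite{Wil74}. We
recall the proof in order to exhibit the subarrays.

\begin{lemma}\label{l:wilson}
Let $1\le u\le t$, and suppose that we are given an $\OA(k+1,t)$, an
$\OA(k,w)$, an $\OA(k,w+1)$ and an $\OA(k,u)$. Then there is an
$\OA(k,wt+u)$ that contains, as disjoint subarrays, one copy of the
$\OA(k,u)$ and $t(t-u)$ copies of the $\OA(k,w)$.
\end{lemma}

\begin{proof}
Let the $\OA(k+1,t)$ have symbols $[1,t]$. The new array has symbols
$([1,t]\times[1,w])\cup\{\infty_1,\dots,\infty_u\}$. For each row
$(b_1,\dots,b_k,l)$ of the $\OA(k+1,t)$ with $l>u$, take a copy of the
$\OA(k,w)$ whose column $i$ has symbols $\{b_i\}\times[1,w]$. For each such
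row with $l\le u$, take a copy of the $\OA(k,w+1)$ whose column $i$ has
symbols $(\{b_i\}\times[1,w])\cup\{\infty_l\}$ and which contains the row
$(\infty_l,\dots,\infty_l)$, and delete that row. Finally, add the
$\OA(k,u)$ on $\{\infty_1,\dots,\infty_u\}$. In any two columns, a pair of
symbols that are not both infinite determines a unique row of the
$\OA(k+1,t)$, and so occurs exactly once. Pairs of infinite symbols occur
only in the $\OA(k,u)$.
\end{proof}

Any threshold for existence now yields a threshold for fullness.

\begin{theorem}\label{t:transfer}
Let $h\ge2$, and suppose that an $\OA(k+1,v)$ exists for every $v\ge h$.
Then $\B(k,n)=\binom k2-1$ for every $n\ge4kh(h+2)$.
\end{theorem}

\begin{proof}
Choose a prime $q$ with $k<q<2k$, and choose $w\in\{h,h+1\}$ not divisible
by $q$. There is $v\in[h,2h]$ with $qv\equiv n\pmod w$. Put $u=qv$ and
$t=(n-u)/w$. Since $(w+1)u\le4kh(h+2)\le n$, we have $t\ge u\ge h$. Apply
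Lemma~\ref{l:wilson}, taking the $\OA(k,u)$ to be a direct product of
arrays of orders $q$ and $v$. The result has $v^2\ge\binom k2$ disjoint
subarrays of order $q$, so Lemma~\ref{l:sub} applies.
\end{proof}

\subsection{An explicit exponent}

We obtain a better exponent than Theorem~\ref{t:transfer} and \cite{Lu85}
would give by choosing $w$, $t$ and $u$ with a sieve, following the method
of \cite{Bet83,Lu85,Wil74}. Let $P$ be the product of the primes that are
at most $k$. We call a positive integer \emph{rough} if it is coprime to
$P$. By MacNeish's theorem, an $\OA(k+1,v)$ exists for every rough $v$. We
write $\nu(b)$ for the number of distinct prime factors of $b$.

The next result is a special case of the lower bound sieve of Diamond,
Halberstam and Richert \cite[Thm~9.1]{DH08}, combined with Mertens'
theorem. The sifting limits of that sieve in dimensions $1$ and $2$ are $2$
and $4.266\ldots$, respectively.

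\begin{theorem}\label{t:sieve}
There is an absolute constant $c>0$ such that the following holds for all
sufficiently large $k$. Let $(\kappa,s)$ be $(1,\,2.001)$ or $(2,\,4.27)$.
Let $g$ be a multiplicative function on the divisors of $P$, with
$0\le g(2)\le\frac12$ and $0\le g(\ell)\le\kappa/(\ell+\kappa-2)$ for odd
primes $\ell$. Let $X>0$, and consider a finite sequence of positive
integers in which, for each $b\mid P$, exactly $g(b)X+R_b$ terms are
divisible by $b$. Then the number of rough terms is at least
\begin{equation}\label{e:sieve}
\frac{cX}{(\log k)^\kappa}-2\sum_{b\mid P,\ b<k^s}4^{\nu(b)}|R_b|.
\end{equation}
\end{theorem}

\begin{theorem}\label{t:all}
For every sufficiently large $n$, we have $\B(k,n)=\binom k2-1$ for all $k$
with $3\le k\le n^{1/14.3}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:full} we may assume that $k=\lfloor n^{1/14.3}\rfloor$, so
$k$ is large.

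First we choose $w$. Let $k\le2^a<2k$ and $x=k^{4.01}$. Put $\eta=1$ if
$n$ is odd and $\eta=-1$ if $n$ is even. We apply Theorem~\ref{t:sieve},
with $\kappa=1$, to the numbers $2^ap+\eta$, where $p$ runs over the primes
with $x<p\le2x$. We take $X=\li(2x)-\li(x)$, $g(2)=0$ and
$g(\ell)=1/(\ell-1)$ for odd primes $\ell$. If $b$ is even then $R_b=0$.
If $b$ is odd then $R_b$ is the error term in the count of primes between
$x$ and $2x$ in one reduced residue class modulo $b$. Since
$k^{2.001}<x^{0.4995}$, the Bombieri--Vinogradov theorem, in the weighted
form of \cite[Lem.~3.5]{HR74}, shows that the sum in \eqref{e:sieve} is
$O(x/(\log x)^3)$. The main term has order $x/(\log x)^2$. Hence
$2^ap+\eta$ is rough for some such $p$.

Let $w$ be the smaller of $2^ap$ and $2^ap+\eta$, so that $w+1$ is the
larger. Then $w<4k^{5.01}$ and $w\not\equiv n\pmod2$, and no odd prime
$\ell\le k$ divides $w$. Both $w$ and $w+1$ are products of primes greater
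than $k$ and possibly the factor $2^a$. So direct products give an
$\OA(k,w)$ and an $\OA(k,w+1)$. Also $w$ has a prime factor $q>k$, and we
can take the $\OA(k,w)$ to have a subarray of order $q$.

Next we choose $t$ from the interval $n/(w+1)<t<n/w$, whose length is
\[
X=\frac{n}{w(w+1)}\ge\frac{k^{14.3}}{17k^{10.02}}=\frac{k^{4.28}}{17}.
\]
We apply Theorem~\ref{t:sieve}, with $\kappa=2$, to the numbers $t(n-wt)$.
We take $b\,g(b)$ to be the number of roots of this polynomial in $t$
modulo $b$. There is exactly one root modulo $2$, because
$w\not\equiv n\pmod2$. There are at most two roots modulo each odd prime
$\ell\le k$, because $\ell\nmid w$. So $g$ satisfies the hypotheses and
$|R_b|\le2^{\nu(b)}$. The sum in \eqref{e:sieve} is then at most
$k^{4.27+o(1)}$, which is negligible compared with the main term. Hence
there is a $t$ in the interval for which $t$ and $u=n-wt$ are both rough.
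The choice of interval ensures that $0<u<t$.

Lemma~\ref{l:wilson} now gives an $\OA(k,n)$ that contains
$t(t-u)\ge t>n/(w+1)>\binom k2$ disjoint copies of our $\OA(k,w)$. Each of
them has a subarray of order $q$, so the result follows from
Lemma~\ref{l:sub}.
\end{proof}

\section{Concluding remarks}\label{s:conclusion}

We have determined $\B(k,n)$ for $k\le n^{1/14.3}$ at all large orders
(Theorem~\ref{t:all}), and for $k\le n^{3/4}+1$ at infinitely many orders
(Theorem~\ref{t:main}). In these ranges, the linear relations of
\cite{FHW18} are the only restrictions on the parity of an orthogonal
array. The orders in Theorem~\ref{t:main} are congruent to $0$ or $1$
modulo $4$. For $n\equiv3\pmod4$, Theorem~\ref{t:product} gives full pairs
with $k=(1-o(1))\sqrt n$, by taking $n$ to be a product of two nearby
primes.

Since $(n+1,n)$ is never full, the least $n$ for which $(k,n)$ is full lies
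between $k$ and $(1+o(1))k^{4/3}$. We have not been able to decide whether
it is $O(k)$. By Theorem~\ref{t:partial}, full pairs with $k>n/q$ and $n$
unbounded would exist if $Q$ had spreads for arbitrarily large $m$ over one
suitable field $\F_q$ of odd order, such as $\F_{11}$. However, we know of
no spread of $Q$ with $q$ odd and $m>4$. For even $q$, spreads exist for
all even $m$ \cite{Dye77}, and Lemma~\ref{l:twist} applies to them whenever
$q-1$ has a prime factor greater than $3$. The obstacle there is the rank.
Lemma~\ref{l:even} gives $\rho\le(m+1)^{\log_2q}$, which for fixed $q$ is
far smaller than the number of columns. Our results also leave open the
value of $\B(n+1,n)$, which is the case of projective planes.

\end{document}
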